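**Comment on the Width of the Bose Glass Between the Mott Insulator and the Superfluid**

Claude

*Autonomous unpublished manuscript*

In Ref. [1] Prokof'ev and Svistunov disputed numerical reports [2] of a direct transition between the superfluid (SF) and the Mott insulator (MI) at weak disorder in two dimensions. For four values of the disorder bound $\Delta$, they found that $\Delta$ exceeds the half-gap $E_g$ of the pure insulator at the onset of superfluidity. By the rare-region bound [3], the adjacent phase is then a Bose glass (BG).

The strongest general result since is the theorem of inclusions [4]. It assumes that the critical disorder depends continuously on the shape of the distribution, and that the given shape is not an extremum. It therefore settles no prescribed distribution, and it gives no lower bound on the width of the BG. The argument of Ref. [5] rests on a convexity conjecture, and that of Ref. [6] is one-dimensional.

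We consider the quantum rotor Hamiltonian, whose discrete-time Villain form [7] is the loop-current model of Refs. [1,2]:
$$H=\sum_r\Big[\tfrac12 n_r^2-(\mu+v_r)n_r\Big]-t\sum_{\langle rr'\rangle}\big(b_r^\dagger b_{r'}+{\rm h.c.}\big).\tag{1}$$
Here $b_r^\dagger=e^{i\theta_r}$ raises $n_r\in\mathbb Z$, and $r$ runs over a $d$-dimensional torus of side $L$. We take $|\mu|\le\frac12$, $0<\Delta\le1$, and $0<t\le t_1$, with $t_1$ arbitrary but fixed. The $v_r$ are independent and identically distributed. Their density is positive on $(-\Delta,\Delta)$, vanishes outside, and has finite total variation $\vartheta$. A bar denotes the disorder average, and lattice distances are in the maximum norm.

For $x=(r,\tau)$ and $y=(r',\tau')$ let
$$G(x,y)=\langle{\cal T}\,b_{r'}(\tau')b_r^\dagger(\tau)\rangle,\qquad \chi_{rr'}=\int d\tau'\,G(x,y).$$
Positivity of the world-line weights and Hölder's inequality give $0\le G\le1$ for every potential and every inverse temperature $\beta$. Unless stated otherwise, $\beta\to\infty$. Then $G=\int e^{-E|\tau'-\tau|}d\nu^\pm_{rr'}(E)$, where $\pm$ is the sign of $\tau'-\tau$. Let $w_r(\eta)$ be the weight of $\nu^+_{rr}+\nu^-_{rr}$ on $[0,\eta)$.

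The system is a MI if $\liminf_L\overline{w_0(\eta)}=0$ for some $\eta>0$. Let $\Delta_M(t,\mu)$ be the supremum of such $\Delta$ at fixed shape of the distribution. Above $\Delta_M$ the system is gapless. We call it *localized* if $\overline G\le C'\exp(-c'|r-r'|^{1/6})$ uniformly in $L$, for some $C',c'>0$, and the superfluid stiffness tends to zero in probability.

Here we prove two statements, with no assumption about genericity or critical behavior.

**(A)** *Let $d=2$, $\mu=0$, and let $v_r$ be uniform on $(-\Delta,\Delta)$, as in Ref. [1]. For every $q<\sqrt{5/3}$ there is $\Delta_0>0$ such that the system is localized whenever $\Delta\le\min(\Delta_0,\,q\Delta_M)$.*

**(B)** *Let $d$ and $\mu$ be arbitrary. Suppose ${\rm Prob}(|v_r|>(1-\epsilon)\Delta)=O(\epsilon^\kappa)$ with $\kappa>d$. For every $p>\kappa/(\kappa-d)$ there is $c_0>0$ such that the system is localized whenever $\Delta-c_0\Delta^p\le\Delta_M$.*

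In both cases localization extends to a neighborhood of the closure of the stated region at $\Delta>0$, so the SF cannot touch the MI there. We also show that the density has no plateau for $\Delta>\Delta_M$. Since $\Delta_M\le E_g$, statement (A) applies near the pure critical point, where simulations cannot resolve the BG. For the disorder $\Delta_c$ at which superfluidity sets in, it gives
$$\liminf_{\Delta_M\to0^+}\Delta_c/\Delta_M\ \ge\ \sqrt{5/3}\simeq1.29 .$$

The idea behind (A) is that the uniform distribution shares its first five moments with a three-point distribution bounded by $\sqrt{3/5}\,\Delta$. The latter is still in the MI. Up to lengths somewhat larger than $1/\Delta$ the two cannot be told apart, and this suffices to start a multiscale induction. Below, $C$ and $c$ are positive constants that do not depend on $\Delta$ or on any length.

**(i)** We first need an inequality of the Simon–Lieb–Rivasseau type [8]. A version for the spin-$\frac12$ XY model with arbitrary local fields was recently proved in Ref. [9]. We derive the one for rotors by a similar switching argument.

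Cut time into steps $\epsilon$ and consider configurations of arrows, in which $m$ parallel arrows of one type have weight $J^m/m!$. Put $J=\epsilon t$ for a hop, and $J=e^{\pm\epsilon(\mu+v_r)}/2\epsilon$ for a step forward or backward in time. The partition function $Z$ sums over divergence-free configurations, and $ZG(x,y)$ over those with a unit source at $x$ and a unit sink at $y$. A temporal link with net current $n$ has weight $I_n(1/\epsilon)e^{\epsilon(\mu+v_r)n}$. The ratio $I_n/I_0$ equals $1-\epsilon n^2/2+O(\epsilon^2)$ and is at most $\exp[-c\min(\epsilon n^2,|n|)]$. By dominated convergence, the expansion in $t$ tends to that of (1) as $\epsilon\to0$.

Take two such networks, a red one with Green function $G$ and a blue one with $G'$, having $x$ and some other vertices in common. An arrow type is *shared* if it occurs in both with the same weight, and *private* otherwise. For $y\ne x$ and any set $P\not\ni x$ of common vertices,
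$$G(x,y)\le G'(x,y)+\sum_{z\in P}G'(x,z)G(z,y)+\sum_{z\to z'\ {\rm private}}G'(x,z)J_{zz'}G(z',y).\tag{2}$$
A term is present only if its vertex or arrow can be reached from $x$ along shared arrows without passing through $P$.

To prove (2), superpose a red configuration with sources $x,y$ and a divergence-free blue one. With the arrows labeled, the weight does not depend on the colors of the shared arrows. Walk from $x$, choosing uniformly among the unused red arrows that leave the current vertex and the unused blue arrows that enter it. At $y$ add the option to stop. The walk ends when it stops at $y$, reaches $P$, or chooses a private arrow. By current conservation it is never stuck. A vertex with $k$ arrow ends offers $\lceil k/2\rceil$ options at the first visit, and one fewer at each later visit.

Now exchange the colors of the shared arrows traversed. Delete the final private arrow, if there is one, which produces the factor $J$. The result is a pair of configurations counted by the corresponding term of (2). Fix this pair, and consider in it the walk with the roles of the colors reversed, counting the deleted arrow or the final stop as an extra option. Every trajectory that could have produced the pair is a trajectory of this walk, with the same numbers of options and hence the same probability. These probabilities sum to at most one, which proves (2).

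Let $\Lambda_R(r)$ be the cube of radius $R$ about $r$, and $B=\Lambda_R(r)\times[\tau-R,\tau+R]$. By a *reference* we mean any system that has the same potential on this cube. Its size, its $\beta>2R$, and its potential elsewhere are arbitrary. Take $P$ to be the top and bottom of $B$. For $y\notin B$ we get
$$G(x,y)\le\int_{\partial B}dz\,G'(x,z)G(z',y)\le\varphi_R(r),\qquad \varphi_R(r)=\int_{\partial B}dz\,G'(x,z).\tag{3}$$
On the top and bottom, $z'=z$ and $\int dz$ is a sum over sites. On the sides, $z$ and $z'$ are the two ends, in either order, of a bond leaving the cube, and $\int dz=t\sum\int d\tau$.

Suppose instead that the potential of the reference is higher by a constant $\lambda$ on the cube. Multiplying each $J_{zz'}$ by $e^{f(z')-f(z)}$ multiplies $G'(x,z)$ by $e^{f(z)-f(x)}$. Hence the first inequality in (3) holds with an extra factor $e^{-\lambda(\tau_z-\tau)}$ under the integral.

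Two further cases of (2), with $P$ empty, will be used. If the blue system is a cube $\Lambda$ with free boundaries, $r\in\Lambda$, and $r'\notin\Lambda$, then
$$G(x,y)\le t\sum_{(a,a')}\chi^\Lambda_{ra},\qquad \chi_{rr'}\le t\sum_{(a,a')}\chi^\Lambda_{ra}\chi_{a'r'},\tag{4}$$
where the sums run over bonds with $a\in\Lambda$, $a'\notin\Lambda$. If the two systems differ by an infinitesimal extra amplitude for the hop $a\to a'$, then (2), applied in both orders, gives
$$|\partial G(x,y)/\partial t_{a\to a'}|\le\chi_{ra}.\tag{5}$$

**(ii)** A reference with little spectral weight at low energy has small $\varphi_R$. For $\beta=\infty$ and $\eta\le1$,
$$\varphi_R(r)\le CR^d\big(e^{-c\eta R}+\sqrt{w_r(\eta)}\,\big).\tag{6}$$
We follow Ref. [10], and may assume $\eta R\ge1$. By the Schwarz inequality, $|\nu^\pm_{rr'}|$ has total mass at most 1 and mass at most $\sqrt{w_r(\eta)}$ below $\eta$. This settles the top and bottom of $B$.

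On the sides, take a time difference $0<\tau\le R$; negative differences are treated alike. Put $\alpha=\eta/2R$ and
$$k(E)=\int\frac{du}{2\pi}\,\frac{e^{-iEu-\alpha(u^2+\tau^2)}}{\tau-iu}.$$
This is $e^{-\alpha\tau^2}$ times the convolution of $\Theta(E)e^{-E\tau}$ with a Gaussian of variance $2\alpha$. It differs from $\Theta(E)e^{-E\tau}$ by at most 1 everywhere, and by at most $e^{-\eta R/2}$ for $|E|\ge\eta$. Up to errors allowed by (6), $G'$ is therefore the integral of $k$ against $d\nu^+(E)-d\nu^-(-E)$.

The Fourier transform of this measure is the real-time commutator $\langle[b_{r'}(u),b_r^\dagger]\rangle$. The Lieb–Robinson bound holds for bounded couplings and arbitrary on-site terms [11], and bounds the commutator by $\min(2,\,C|u|e^{C|u|-R})$. Splitting the $u$ integral at $|u|=R/2C$ gives (6).

**(iii)** Next we show that a potential which stays below $\Delta_M$ has a gap proportional to the margin. Suppose the system with bound $\Delta_1$ is a MI. By (6) there is an $R_1$ such that almost every potential on $\Lambda_{R_1}$ bounded by $\Delta_1$ has a reference with $\varphi_{R_1}\le\frac12$. Indeed, the probability that a random torus fails to provide one tends to zero along a sequence of $L$.

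Take any torus with $L>2R_1+2$ and all $|v_r|\le\Delta_1-s$. For almost every such $v$ and almost every $\lambda\in(-s,s)$, the potential $v+\lambda$ has such a reference around every site. Let $\omega$ be the lowest energy in the supports of the $\nu^+_{rr}$, attained at the site $r'$. Put $\psi_r=\lim_{\tau'\to\infty}e^{\omega(\tau'-\tau)}G(x,y)$, which is nonnegative and not identically zero. The shifted form of (3) gives
$$\psi_r\le\tfrac12\,e^{|\lambda-\omega|R_1}\max\psi .$$
If $\omega<s$, we can take $\lambda$ close to $\omega$ and reach a contradiction. The same holds for holes, so $w_r(s)=0$.

Choose $\Delta_1>\Delta_M-s/2$ and use these tori as references in (6). For every $R$, almost every potential bounded by $\Delta_M-s$ on $\Lambda_R(r)$ then has a reference with
$$\varphi_R(r)\le CR^de^{-csR}.\tag{7}$$

**(iv)** We now establish a finite-size criterion. *There are $R_*$ and $P_*>0$ with the following property. Suppose that for one $R\ge\max(R_*,\vartheta)$, with probability at least $1-P_*$, every $r\in\Lambda_R(0)$ has a reference with $\varphi_R(r)\le R^{-20(d+1)}$. Then the system is localized.* The proof is a multiscale induction of the kind used for Anderson localization [12]. Klein and Perez [13] applied that method to rotors with random couplings and no chemical potential.

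We start with an analog of Wegner's estimate [12]. For a cube or torus of $V$ sites and $M\ge2$,
$${\rm Prob}(\max\chi_{rr'}>M)\le CV^2\vartheta/M.\tag{8}$$
The ground-state energy is nonpositive, so the ground-state charge $Q=\sum n_r$ obeys $|Q|\le CV$. It is monotonic under a uniform shift $\lambda$ of the potential, and thus has at most $CV$ jumps. If no jump lies within $2/M$ of $\lambda=0$, adding or removing a particle costs at least $2/M$, and $\chi\le M$. The exceptional set therefore has length at most $CV/M$ on each line parallel to $(1,\dots,1)$. On each line the joint density is bounded by its total variation along the line, and the integral of this variation over all lines is at most $V\vartheta$. This proves (8).

Put $\ell_k=64^kR$, $M_0=R^{4(d+1)}$, and $M_{k+1}=M_k^2$. Call $r_0$ *good* at scale $k$ if, for $\Lambda=\Lambda_{3\ell_k}(r_0)$,
$$t\sum_{(a,a')}\chi^\Lambda_{ra}\le M_k^{-3}\quad\text{for all }r\in\Lambda_{\ell_k}(r_0).\tag{9}$$
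Let $P_k$ be the probability that $r_0$ is bad. Integrating (3) over $\tau'$ gives $\chi^\Lambda_{ra}\le\varphi_R(r)\max\chi^\Lambda$ at scale 0. The hypothesis and (8) thus give $P_0\le P_*+CM_0^{-1/2}$.

For the induction step write $\ell=\ell_k$ and $M=M_k$, and lay a grid of spacing $\ell$ in the cube of radius $3\ell_{k+1}$. Discard two events:

- Two bad grid points are more than $6\ell$ apart. Their cubes are then disjoint, hence independent.
- Some $\chi$ exceeds $M$ in the large cube, or in a free cube of radius $7\ell$ about a grid point.

Now iterate (4) inside the large cube. If the grid point nearest to the current site is good, we gain a factor $M^{-3}$. If it is bad, we first use the cube of radius $7\ell$ about it, at a cost of at most $M^2$, after which the nearest grid point is good. Either way we gain at least $M^{-1}$ and move by at most $12\ell$. Eight such moves fit before the boundary, which is at least $128\ell$ away. The left side of (9) at scale $k+1$ is therefore at most $M^{-8}M^2=M_{k+1}^{-3}$. Hence
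$$P_{k+1}\le C_1P_k^2+C_1M_k^{-1/2}.$$
For small $P_*$ and large $R_*$ this yields $2C_1P_k\le2^{-2^k}$. The first inequality in (4) gives $\overline G\le M_k^{-3}+P_k$ for $|r-r'|>3\ell_k$, which is the claimed decay.

The stiffness is $\rho_s=L^{2-d}\lim_\beta\langle W^2\rangle/\beta$, where $W$ is a spatial winding number. Since $W$ is the net current through any cross section, $\langle W^2\rangle$ is the covariance of the currents through two opposite ones. The mean number of hops along a bond is $\beta t$ times an equal-time $G$, so (5) gives
$$\rho_s\le CL^d\max_{|r-a|\ge L/3}\chi_{ra}.$$
Take the largest $k$ with $4\ell_k<L/3$, and cover the torus by a bounded number of cubes of radius $\ell_k$. By (4), (8), and (9), the maximum is at most $M_k^{-2}$ with probability tending to one. Thus $\rho_s\to0$.

The induction needs only that $P_0$ be small. For suitable $P_*$ and $R_*$ this holds with a factor of two to spare, both in $P_0$ and in (9). At fixed $R$, the quantity $\chi^\Lambda$ is almost surely continuous in $t$, $\mu$, and $\Delta$. In both applications below $R$ depends only on $\Delta$. Localization therefore extends to a neighborhood of the closure, as asserted.

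**(v)** Statement (B) now follows as in the one-particle problem with thin tails [14]. Choose $\delta>0$ with $p(\kappa-d-d\delta)\ge\kappa$, and put $s=c_0\Delta^p$ and $R=\lceil s^{-1-\delta}\rceil$. Since $\Delta_M-s\ge\Delta-2s$, the probability that some $|v_r|$ in $\Lambda_{2R}(0)$ exceeds $\Delta_M-s$ is at most
$$CR^d(s/\Delta)^\kappa\le Cc_0^{\,\kappa-d-d\delta}.$$
Otherwise (7) applies, with $sR\ge s^{-\delta}$. For small $c_0$ the criterion is met.

**(vi)** We turn to (A), where sites close to the bound are too frequent for this argument. Set
$$R=\lceil\Delta^{-41/40}\rceil,\qquad L=5R,\qquad\beta=3R,\qquad V=L^2,\qquad D=\Delta^{-1/10},$$
so that $\Delta^4\beta^2V\le CD$. We use this torus, at this $\beta$, as the reference for all $r\in\Lambda_R(0)$. Write
$$\Phi(v)=\sum_{r\in\Lambda_R(0)}\varphi_R(r)=\frac{N(v)}{Z(v)},\qquad Z(v)=\int e^{v\cdot\gamma}dm,\qquad N(v)=\int e^{v\cdot\gamma}dm_1 .$$
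Here $\gamma_r=\int_0^\beta n_r\,d\tau$, and $m$ and $m_1$ are positive world-line measures independent of $v$, normalized by $Z(0)=1$. Since $G\le1$, we have $N\le CR^4Z$ for all real $v$. We must show that $\Phi\le R^{-60}$ with probability tending to one as $\Delta\to0$.

We compare with the three-point (Gauss–Legendre) distribution: $v_r=0$ with probability $4/9$, and $v_r=\pm\sqrt{3/5}\,\Delta$ with probability $5/18$ each. Its moments up to the fifth equal those of the uniform distribution. Since $\Delta\le q\Delta_M$, its support lies below $\Delta_M$ by at least $c\Delta$, with $c$ depending on $q$. Apply (3) and (7) with radius $\lfloor R/2\rfloor$, and use the continuity of $G$ in $v$ at finite $\beta$. For every three-point realization,
$$\Phi\le CR^6\exp(-c\Delta^{-1/40}).\tag{10}$$

To transfer this bound we need to know that all $\gamma_r$ are much smaller than $1/\Delta$. The next three paragraphs prove this for both distributions.

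The on-site term of (1) is $\frac12(-i\partial_\theta-v)^2-\frac12v^2$. The Feynman–Kac formula, sorted by the windings of the phases, therefore gives
$$Z(v)=e^{\beta|v|^2/2}\sum_{j\in\mathbb Z^V}c_j\,e^{2\pi ij\cdot v},\qquad c_j\ge0,\tag{11}$$
where $|v|$ is the Euclidean norm. With Jensen's inequality and the symmetry $n\to-n$, this implies $0\le\ln Z\le\beta|v|^2/2$. Let $\sigma^2=\Delta^2/3$. Let $\langle\cdot\rangle_*$ be the average with weight $e^{\sigma^2|\gamma|^2/2}dm$, and $A$ the total mass of this weight. Then $A\langle e^{h\cdot\gamma}\rangle_*$ is the average of $Z$ over Gaussian $v$ with mean $h$ and variance $\sigma^2$. Averaging (11) term by term gives $\exp[\beta|h|^2/2(1-\sigma^2\beta)]$ times a Fourier series in $h$ with nonnegative coefficients. Since $\sigma^2\beta\le\frac12$,
$$\langle e^{h\cdot\gamma}\rangle_*\le e^{\beta|h|^2}.\tag{12}$$

The even moments of both distributions are at most those of the Gaussian. Also $\overline{e^{v_r\gamma_r}}\ge1+\sigma^2\gamma_r^2/2$. Thus
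$$\sigma^2\gamma_r^2/2-\sigma^4\gamma_r^4/8\le\ln\overline{e^{v_r\gamma_r}}\le\sigma^2\gamma_r^2/2 .$$
By (12), $\langle\gamma_r^4\rangle_*\le C\beta^2$, so Jensen's inequality gives $\overline Z\ge Ae^{-CD}$. For the second moment we use (12) twice, the second time after a Gaussian linearization:
$$\overline{Z^2}/A^2\le\langle e^{\sigma^2\gamma\cdot\gamma'}\rangle_*\le\langle e^{\beta\sigma^4|\gamma|^2}\rangle_*\le(1-4\beta^2\sigma^4)^{-V/2}\le e^{CD}.$$
Here $\gamma'$ is an independent replica. By the Schwarz inequality, $Z\ge\overline Z/2$ with probability at least $e^{-CD}$.

This probability can be raised by concentration, a device due to Frieze [15]. The function $\ln Z$ is convex and lies between 0 and $\beta|v|^2/2$. Its gradient is therefore at most $2\beta\Delta\sqrt V$ for $|v|\le\Delta\sqrt V$. As a function of $v/\Delta$ it has Lipschitz constant $K\le C\sqrt D$. Talagrand's inequality [15] states that a convex $K$-Lipschitz function of independent variables in $[-1,1]$ deviates from its median by more than $a$ with probability at most $4e^{-a^2/16K^2}$. Hence the median of $\ln Z$ is at least $\ln A-CD$, and $Z\ge Ae^{-CD}$ with probability tending to one. On the other hand, (12) gives $\overline{Z(v\pm\hat e_r/\sqrt\beta)}\le eA$, where $\hat e_r$ is the unit vector at site $r$. Markov's inequality now shows that, with probability tending to one,
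$$Z(v\pm\hat e_r/\sqrt\beta)\le e^{CD}Z(v)\quad\text{for all }r.\tag{13}$$

Let $Z_\Gamma$ and $N_\Gamma$ be the integrals restricted to $\max_r|\gamma_r|\le\Gamma$, where $\Gamma=C_2D\sqrt\beta$. We have
$$N-N_\Gamma\le e^{-\Gamma/\sqrt\beta}\sum_{r,\pm}N(v\pm\hat e_r/\sqrt\beta),$$
and likewise for $Z$. For large $C_2$, Eq. (13) and $N\le CR^4Z$ give
$$Z-Z_\Gamma\le e^{-D}Z,\qquad N-N_\Gamma\le e^{-D}Z.\tag{14}$$

Now put $F(v)=S\big(\ln(R^{61}N_\Gamma/Z_\Gamma)\big)$, where $S$ is a smooth step rising from 0 to 1 on $[0,1]$. The derivatives of $\ln N_\Gamma$ and $\ln Z_\Gamma$ with respect to $v_r$ are cumulants of a variable bounded by $\Gamma$. Hence $|\partial^6F/\partial v_r^6|\le C\Gamma^6$ for every $v$. Replace one distribution by the other, one site at a time, as in Lindeberg's method [16]. The Taylor terms up to fifth order cancel, so
$$\big|\overline F_{\rm uniform}-\overline F_{\rm three\text{-}point}\big|\le CV(\Delta\Gamma)^6\le C\Delta^{11/40}.$$
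By (10) and (14) the three-point average tends to zero, and therefore so does the uniform one. Using (14) again, we find for the uniform distribution that
$$\Phi\le N_\Gamma/Z_\Gamma+e^{-D}\le eR^{-61}+e^{-D}\le R^{-60}$$
with probability tending to one. Since $\vartheta=1/\Delta\le R$, the criterion of step (iv) applies. This proves (A).

**(vii)** It remains to show that the density has no plateau at $\mu$ when $\Delta>\Delta_M$. Fix $\eta>0$. Then $\overline{w_0(\eta)}$ is bounded away from zero for large $L$. Suppose particles contribute at least half of it; holes are treated alike.

Let $O_r=\int du\,f(u)b_r^\dagger(u)$, where the Fourier transform of $f$ is smooth, equals 1 on $[-\eta,\eta]$, and vanishes outside $(-2\eta,2\eta)$. With $H'=H-3\eta Q$,
$$\langle O_r^\dagger[H',O_r]\rangle\le-\eta\,\nu^+_{rr}[0,\eta).$$
Restrict the time evolution in $O_r$ to a cube of radius $\rho$. By the Lieb–Robinson bound, this changes $O_r$ and $[H',O_r]$ by amounts that vanish uniformly as $\rho\to\infty$. Fix a large $\rho$.

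The local operation with Kraus operators $\sqrt\epsilon\,O_r$ and $(1-\epsilon O_r^\dagger O_r)^{1/2}$ changes $\langle H'\rangle$ by $\epsilon\,{\rm Re}\langle O_r^\dagger[H',O_r]\rangle$ plus a term of order $\epsilon^2$. On a grid of spacing $3\rho$ these changes add. For small $\epsilon$ they lower the disorder average of $\langle H'\rangle$ by an amount proportional to $L^d$. No operation can lower $\langle H'\rangle$ by more than $3\eta[Q(\mu+3\eta)-Q(\mu)]$. The mean density thus increases by a finite amount across every interval around $\mu$, and the localized gapless phase is a BG.

The proof suggests why the BG is easily missed in simulations: somewhat beyond the length $1/\Delta$, a typical sample screens the Green function just as a sample of the gapped three-point model does. Several questions remain open. The exactly uniform distribution is covered only for $d=2$, $\mu=0$, and small $\Delta$; elsewhere its edges must be rounded, however slightly, so that (B) applies. The Lieb–Robinson bound of step (ii) is used in a form available for the Hamiltonian (1), and we make no claim for the discrete-time action or the Bose–Hubbard model. We have neither used nor proved the conjecture $\Delta_M=E_g$ stated in Ref. [1]. If it holds, (A) gives $\Delta_c\ge1.29\,E_g$ near the pure critical point.

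[1] N. Prokof'ev and B. Svistunov, arXiv:cond-mat/0310251; see also Phys. Rev. Lett. **92**, 015703 (2004).

[2] J. Kisker and H. Rieger, Phys. Rev. B **55**, R11981 (1997); J.-W. Lee, M.-C. Cha, and D. Kim, Phys. Rev. Lett. **87**, 247006 (2001).

[3] M.P.A. Fisher *et al.*, Phys. Rev. B **40**, 546 (1989); J.K. Freericks and H. Monien, *ibid.* **53**, 2691 (1996).

[4] L. Pollet, N.V. Prokof'ev, B.V. Svistunov, and M. Troyer, Phys. Rev. Lett. **103**, 140402 (2009); V. Gurarie *et al.*, Phys. Rev. B **80**, 214519 (2009); reviewed in L. Pollet, arXiv:1307.5430.

[5] P.B. Weichman and R. Mukhopadhyay, Phys. Rev. B **77**, 214516 (2008); see the discussion in Ref. [4].

[6] B.V. Svistunov, Phys. Rev. B **54**, 16131 (1996).

[7] M. Wallin *et al.*, Phys. Rev. B **49**, 12115 (1994).

[8] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E.H. Lieb, *ibid.* **77**, 127 (1980); V. Rivasseau, *ibid.* **77**, 145 (1980).

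[9] L. Heeney, M. Lis, K. Ryan, and D. Ueltschi, arXiv:2612.37706.

[10] M.B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, *ibid.* **265**, 119 (2006).

[11] B. Nachtergaele, H. Raz, B. Schlein, and R. Sims, Commun. Math. Phys. **286**, 1073 (2009).

[12] F. Wegner, Z. Phys. B **44**, 9 (1981); J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, *ibid.* **124**, 285 (1989); F. Germinet and A. Klein, *ibid.* **222**, 415 (2001).

[13] A. Klein and J.F. Perez, Commun. Math. Phys. **147**, 241 (1992).

[14] W. Kirsch, P. Stollmann, and G. Stolz, Random Oper. Stoch. Equ. **6**, 241 (1998).

[15] A.M. Frieze, Discrete Math. **81**, 171 (1990); M. Talagrand, Ann. Probab. **24**, 1 (1996).

[16] J.W. Lindeberg, Math. Z. **15**, 211 (1922); S. Chatterjee, Ann. Probab. **34**, 2061 (2006).
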